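\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em,itemsep=2pt}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\op}{\mathrm{op}}

\title[Large weights and many mutation cycles]{Mutation classes with large weights\\ and any number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

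\begin{document}

\begin{abstract}
We prove that large weights place no restriction on the number of mutation
cycles. For every $N$ and every $r\in\{0,1,2,\ldots,\infty\}$, we construct a
mutation class in which all weights are at least $N$ and whose labeled mutation
graph has exactly $r$ simple cycles. Its quivers have $r+3$ vertices if $r$ is
finite, and nine vertices if $r=\infty$. Thus uniqueness of the mutation cycle
fails on five vertices, although for $N\ge3$ it holds on four. It follows that
the label-preserving cluster modular groups of classes with large weights are
exactly the countable free groups. Our proof uses an exit criterion that allows
vortices, and a four-vertex quiver whose mutation cycle restores a two-parameter
family of added vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\emph{Quiver mutation} \cite{FZ02} organizes the labeled quivers of a mutation
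class into a graph, the \emph{labeled mutation graph}. Its cycles generate the
cluster modular group \cite{FG09} up to finite index, and they obstruct descent
algorithms for mutation equivalence. Weights $0$ and $1$ produce many cycles,
through commuting mutations and pentagons. These sources disappear if the quiver
is \emph{mutation-abundant}, meaning that every quiver in its class has at least
two arrows between any two vertices. The exchange graph of such a quiver is a
tree, but its labeled mutation graph may still have cycles. How many it can have
is the basic question about its shape.

Fomin and Neville \cite{FN25} found arbitrarily long cycles with large weights
on any fixed number $n\ge4$ of vertices. They conjectured that each of them is
the only simple cycle in its class. Ervin and Neville \cite{EN25} obtained many
more cycles from reddening sequences. They observed that several cycles occur
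when a subquiver has several reddening sequences, which requires small weights.
Li and Zhu \cite{LZ26} proved the Fomin--Neville conjecture and extended it to
nucleus-extension quivers. An abundant acyclic quiver also has a unique cycle.
The only earlier mutation-abundant example with several cycles that we know is
the Markov quiver, which has three vertices and all weights equal to $2$. This
evidence suggests that large weights might always force uniqueness.

In this paper, we show that they do not, and we determine all possible numbers
of cycles. By Theorem~\ref{thm:main}, \emph{for every $N\ge2$ and every
$r\in\{0,1,2,\ldots,\infty\}$ there is a mutation class with all weights at
least $N$ and exactly $r$ simple cycles}. We use $r+3$ vertices for finite $r$
and nine vertices for $r=\infty$. The five-vertex case is sharp, since a class on
at most four vertices with all weights at least $3$ has at most one simple cycle
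(Corollary~\ref{cor:four}). Every countable free group occurs as the
label-preserving cluster modular group of a class with arbitrarily large weights
(Corollary~\ref{cor:groups}). Fomin and Neville remarked that the large cycles
they had found mutate every vertex. Each of our cycles mutates only four.

The proof has two ingredients. The first is Theorem~\ref{thm:criterion}, which
certifies that a whole mutation class has large weights and locates all its
cycles by inequalities on three-vertex subquivers. The earlier criteria of
Warkentin \cite{War14} and of Fomin and Neville \cite{FN25} exclude vortices;
see also \cite{BN26}. Li and Zhu treat certain vortices by keeping track of a
nucleus, and our \emph{ascending blocks} extend that idea to arbitrary
mutation-abundant subquivers. For this we use the uniform sign coherence of Cao
and Li \cite{CL19} and a bound from the representation theory of quivers with
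potential. The second ingredient is the \emph{rotor}, a four-vertex quiver of
period two in the sense of Fordy and Marsh \cite{FM11}, modeled on the Somos-$4$
quiver. Its exchange matrix has rank two, so it can be described by vectors in
the plane, as in \cite{GHK15,Man19}. Going twice around its cycle restores the
additional vectors that we place in that plane. Several rotors can therefore
share a quiver without destroying one another's cycles.

\smallskip
\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} fixes notation and collects facts on
$c$-vectors. Section~\ref{sec:blocks} proves the exit criterion.
Section~\ref{sec:rotor} studies planar quivers and the rotor.
Section~\ref{sec:cycles} constructs the examples and proves the main theorem.

\section{Preliminaries}\label{sec:preliminaries}

Quivers are finite and labeled, and have no loops or oriented $2$-cycles. The
exchange matrix of $Q$ is $B(Q)=(b_{ij})$. We write $i\to j$ if $b_{ij}>0$, and
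call $|b_{ij}|$ the \emph{weight} between $i$ and $j$. For vertex sets, $X\to Y$
means that $x\to y$ for all $x\in X$ and $y\in Y$. The full subquiver on $S$ is
$Q|_S$. The mutation $\mu_v$ reverses the arrows at $v$ and adds $b_{yv}b_{vz}$
to $b_{yz}$ for each path $y\to v\to z$. Sequences of mutations are applied from
left to right, and are \emph{reduced} if consecutive terms differ.

The \emph{labeled mutation graph} has the quivers of a mutation class as its
vertices, and an edge labeled $v$ between $Q$ and $\mu_v(Q)$. We count simple
cycles as subgraphs. As in \cite{FN25}, a vertex $v$ of $Q$ is an \emph{exit} if
no reduced sequence starting with $v$ returns to $Q$.

\begin{definition}
Let $N\ge2$. A quiver is \emph{$N$-abundant} if all its weights are at least
$N$. It is \emph{mutation $N$-abundant} if every quiver in its class is
$N$-abundant. For $N=2$ we say \emph{abundant} and \emph{mutation-abundant}.
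\end{definition}

Full subquivers of a mutation $N$-abundant quiver are mutation $N$-abundant.

\begin{definition}\label{def:expanding}
For vertices $y,z$ adjacent to $v$, put
\[
 \rho_v(y,z)=\frac{b_{zy}}{b_{yv}b_{vz}}.
\]
Let $\rho_v$ be the supremum of $\rho_v(y,z)$ over all paths $y\to v\to z$. The
vertex $v$ is \emph{$N$-expanding} if $\rho_v<1-1/N$.
\end{definition}

For a path $y\to v\to z$ we have
\begin{equation}\label{eq:rho}
 b_{yz}(\mu_v(Q))=(1-\rho_v(y,z))\,b_{yv}b_{vz}.
\end{equation}
The ratio $\rho_v(y,z)$ is positive only if the three vertices form an oriented
cycle. In particular, $v$ is $2$-expanding exactly when it is an ascent in every
oriented $3$-cycle containing it. This is condition F1 of \cite{LZ26}.

Let $R$ be a quiver on $S$. Add a frozen vertex $p'$ and an arrow $p'\to p$ for
each $p\in S$, and apply a sequence $\ww$ in $S$. The \emph{$c$-vector} of $i$
is $c_i=(b_{p'i})_{p\in S}$, and $C$ is the matrix with columns $c_i$. We write
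$\|c_i\|$ for the sum of the absolute values of the entries of $c_i$. We use the
following known facts.

\begin{lemma}\label{lem:c-vectors}\leavevmode
\begin{enumerate}
\item Each $c_i$ is nonnegative or nonpositive, and $i$ is called \emph{green}
or \emph{red} accordingly \cite{DWZ10}. Moreover, $\det C=\pm1$ and
$B(\mu_\ww(R))=C^{T}B(R)C$ \cite{NZ12}.
\item If an additional vertex $y$ has a nonnegative row $\yy=(b_{yp})_{p\in S}$,
then $b_{yi}=\yy\cdot c_i$ after $\ww$ \cite{CL19}.
\item If all vertices are green, then $C$ is a permutation matrix
\cite[Proposition~2.10]{BDP14}. Two sequences whose matrices $C$ agree up to the
order of columns give the same cluster \cite{Nak21}.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:hom}
If $j$ is green and $i$ is red, then $b_{ji}(\mu_\ww(R))\le\|c_i\|\,\|c_j\|$.
\end{lemma}

\begin{proof}
We use the categorification of \cite{KY11,Nag13}; see
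\cite[Section~7]{Kel12}. Choose a nondegenerate potential. The vertices of
$\mu_\ww(R)$ index the simple objects $S_i$ of a heart in the finite-dimensional
derived category of the Ginzburg algebra, and $S_i$ has class $c_i$. There are
finite-dimensional modules $M_i$ over the Jacobian algebra such that $S_i=M_i$
for green $i$ and $S_i=M_i[-1]$ for red $i$. Mutation at a green vertex $j$
replaces $S_j$ by $S_j[-1]$, and replaces each other $S_i$ by a universal
extension of class $c_i+e\,c_j$, where $e=\dim\operatorname{Ext}^1(S_j,S_i)$.
Comparing with the mutation rule for $c_i$ gives $e=\max(b_{ji},0)$. If $i$ is
red, then $e=\dim\operatorname{Hom}(M_j,M_i)\le\|c_i\|\,\|c_j\|$.
\end{proof}

The next lemma is a form of \cite[Section~9]{FN25}.

\begin{lemma}\label{lem:tree}
If $R$ is mutation-abundant, then the clusters along any reduced sequence are
pairwise distinct. Hence so are the matrices $C$, and every nonempty reduced
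sequence produces a red vertex.
\end{lemma}

\begin{proof}
Set the initial cluster variables equal to $1$. We claim that each new variable
exceeds all earlier ones. The first new variable equals $2$. If $l$ was mutated
last and $k\ne l$, then $|b_{kl}|\ge2$ gives $x_k'>x_l^2/x_k\ge x_l$. This proves
the claim. The last sentence follows from Lemma~\ref{lem:c-vectors}(iii).
\end{proof}

\section{Ascending blocks and exits}\label{sec:blocks}

We cut a reduced sequence into phases, each of which mutates inside one block of
vertices, and we show that each phase prepares the next.

\subsection{Ascending blocks}

\begin{definition}
A nonempty vertex set $S$ is a \emph{block} of $Q$ if the other vertices split
into possibly empty \emph{sides} $S^-$ and $S^+$ with $S^-\to S\to S^+$. The
block is \emph{ascending} if
\[
 2b_{zy}<b_{yp}b_{qz}\qquad\text{for all }y\in S^-,\ z\in S^+,\ p,q\in S.
\]
\end{definition}

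\begin{lemma}\label{lem:phase}
Let $S$ be an ascending block of an $N$-abundant quiver $Q$, and assume that
$Q|_S$ is mutation $N$-abundant. Let $\ww$ be a nonempty reduced sequence in
$S$. Write $Q'=\mu_\ww(Q)$ and $B(Q')=(b'_{ij})$, and take $c$-vectors with
respect to $Q|_S$.
\begin{enumerate}
\item For $y\in S^-$ and $i\in S$, we have
$|b'_{yi}|\ge\|c_i\|\min_p b_{yp}$. There is a permutation $\pi$ of $S$ such that
$|b'_{y\pi(p)}|\ge b_{yp}$ for all $y\in S^-$ and $p\in S$.
\item There are $p,q\in S$ such that $b'_{yz}>\frac12b_{yp}b_{qz}$ for all
$y\in S^-$ and $z\in S^+$.
\item The quiver $Q'$ is $N$-abundant and agrees with $Q$ on $S^-$ and on $S^+$.
\item If $S^-\ne\varnothing$, then $S^-$ is an ascending block of $Q'$. One side
is the nonempty set of red vertices. The other consists of $S^+$ and the green
vertices.
\end{enumerate}
Reversing all arrows gives the corresponding statements for $S^+$.
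\end{lemma}

\begin{proof}
Put $\yy=(b_{yp})_{p\in S}$ and $\zz=(b_{qz})_{q\in S}$. By
Lemma~\ref{lem:c-vectors}(ii),
\[
 b'_{yi}=\yy\cdot c_i,\qquad b'_{iz}=\zz\cdot c_i^{\op},
\]
where $c_i^{\op}$ is the $c$-vector for the opposite quiver. Since $\det C\ne0$,
this gives (i). It also shows that all vertices of $S^-$ lie on the same side of
each mutated vertex. So no weight inside $S^-$ changes, and likewise for $S^+$.

A mutation at $k\in S$ changes $b_{yz}$ by
$\pm(\yy\cdot c_k)(\zz\cdot c_k^{\op})$ or by $0$, according to the signs of
$c_k$ and $c_k^{\op}$. Hence there is an integer matrix $D$, depending only on
$Q|_S$ and $\ww$, such that
\[
 b'_{yz}=b_{yz}+\yy^{T}D\zz
\]
for all nonnegative $\yy$ and $\zz$. Frame the quiver on $S\cup\{z\}$. After
$\ww$, the $c$-vector of $z$ is $(D\zz,1)$. Sign coherence therefore gives
$D\ge0$ entrywise. This holds for every sequence in $S$.

We claim that $D\ne0$. Otherwise, the $C$-matrix on $S\cup\{z\}$ is
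$\operatorname{diag}(C,1)$, and Lemma~\ref{lem:c-vectors}(i) gives
$b'_{iz}=\zz\cdot c_i$. Thus $c_i^{\op}=c_i$. By Lemma~\ref{lem:tree}, some $i$
is red. The sequence $(\ww,i)$ then has $D=-c_ic_i^{T}$, which contradicts
$D\ge0$.

Choose $p,q$ with $D_{pq}\ge1$. Since $S$ is ascending,
\begin{equation}\label{eq:growth}
 b'_{yz}\ge b_{yz}+b_{yp}b_{qz}>\tfrac12b_{yp}b_{qz}>-b_{yz}.
\end{equation}
This proves (ii), and (iii) follows because $N^2/2\ge N$.

The sides in (iv) are now clear. Let $y,y'\in S^-$ and let $i$ be red. For green
$j$, Lemma~\ref{lem:hom} and (i) give
\[
 2b'_{ji}\le2\|c_i\|\,\|c_j\|<b'_{iy}b'_{y'j}.
\]
It remains to show that $2b'_{zi}<b'_{iy}b'_{y'z}$ for $z\in S^+$. We may assume
$z\to i$ in $Q'$. Applying $D\ge0$ to the sequence $(\ww,i)$, and then
\eqref{eq:growth}, we obtain
\[
 b'_{y'z}-b'_{zi}b'_{iy'}\ge b_{y'z}>-b'_{y'z}.
\]
Hence $b'_{iy}b'_{y'z}\ge2b'_{y'z}>b'_{zi}b'_{iy'}\ge2b'_{zi}$.
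\end{proof}

\begin{proposition}\label{prop:propagation}
Let $S$ be an ascending block of an $N$-abundant quiver $Q$. Assume that
$Q|_{S^-}$, $Q|_S$, and $Q|_{S^+}$ are mutation $N$-abundant.
\begin{enumerate}
\item Every reduced sequence starting in $S$ produces an $N$-abundant quiver.
\item If $S^-$ and $S^+$ are nonempty, then the weights are unbounded along
every infinite reduced sequence starting in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We use induction on the number of vertices, and then on the length of the
sequence. Let $\ww$ be its maximal initial segment in $S$. If this is the whole
sequence, apply Lemma~\ref{lem:phase}(iii). Otherwise, after reversing arrows if
necessary, the next term lies in $S^-$.

The quiver $Q|_{S\cup S^+}$ has fewer vertices than $Q$. In it, $S$ and $S^+$
(if nonempty) are ascending blocks, since each has an empty side. By induction,
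it is mutation $N$-abundant. By Lemma~\ref{lem:phase}(iv), $S^-$ is an ascending
block of $\mu_\ww(Q)$ whose sides are full subquivers of
$\mu_\ww(Q|_{S\cup S^+})$. So the hypotheses hold for this block, and we apply
induction to the rest of the sequence.

(ii) The argument above cuts the sequence into phases. Each phase takes place in
an ascending block with two nonempty sides. If some phase is infinite, then its
matrices $C$ are pairwise distinct by Lemma~\ref{lem:tree}. The weights are then
unbounded by Lemma~\ref{lem:phase}(i).

Suppose that there are infinitely many phases. At the start of a phase with
block $S$, let $f(v)$ be the least weight between $v$ and the part of the
partition $\{S,\,S^-\cup S^+\}$ that does not contain $v$. Let $f'$ be the same
function for the next phase, whose block we may assume to be $S^-$. Parts (i)
and (ii) of Lemma~\ref{lem:phase} give
\[
 f'(y)\ge f(y),\qquad f'(\pi(p))\ge f(p),\qquad f'(z)>f(z)
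\]
for $y\in S^-$, $p\in S$, and $z\in S^+$. Thus $\sum_vf(v)$ increases strictly
from each phase to the next.
\end{proof}

\subsection{The exit criterion}

\begin{theorem}\label{thm:criterion}
Let $N\ge2$.
\begin{enumerate}
\item Let $\CC$ be a set of $N$-abundant quivers on a common vertex set. Suppose
that $v$ is $N$-expanding in $Q$ whenever $Q\in\CC$ and $\mu_v(Q)\notin\CC$. Then
every quiver in $\CC$ is mutation $N$-abundant.
\item In a mutation $N$-abundant quiver, every $N$-expanding vertex that is
neither a source nor a sink is an exit.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v$ be $N$-expanding in an $N$-abundant quiver $Q$, and write $X\to v\to Y$.
By \eqref{eq:rho}, the quiver $\mu_v(Q)$ has $v\to X\to Y\to v$, with
\[
 b'_{yz}>b_{yv}b_{vz}/N\ge N\qquad(y\in X,\ z\in Y).
\]
So $\mu_v(Q)$ is $N$-abundant. For $p,q\in X$ and $z\in Y$ we have
$b'_{vp}b'_{qz}>b_{qv}b_{vz}\ge2b'_{zv}$. Hence $X$, if nonempty, is an ascending
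block of $\mu_v(Q)$, and likewise $Y$. The subquivers on $X$ and on $Y$ are
unchanged.

(i) We prove by induction on $|U|$ that $Q|_U$ is mutation $N$-abundant for all
$Q\in\CC$ and all vertex sets $U$. Consider a reduced sequence in $U$ that leaves
$\CC$. Let $v$ be the first step at which it does so, from $Q_1\in\CC$. Then $v$
is $N$-expanding in $Q_1|_U$. The corresponding sets $X$ and $Y$ are smaller than
$U$, so they carry mutation $N$-abundant subquivers. Any further step lies in $X$
or $Y$, and Proposition~\ref{prop:propagation}(i) applies.

(ii) Here $X$ and $Y$ are nonempty. By Proposition~\ref{prop:propagation}(ii),
the weights are unbounded along every infinite reduced sequence starting with
$v$. Suppose that a reduced sequence starting with $v$ returns to $Q$. No single
mutation fixes a quiver in the class. So the sequence has the form
$\mathbf u\,\mathbf c\,\mathbf u^{-1}$, where the first and last terms of
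$\mathbf c$ differ. Then $\mathbf u\,\mathbf c\,\mathbf c\cdots$ is reduced,
starts with $v$, and visits finitely many quivers. This is a contradiction.
\end{proof}

For $N=2$, part (ii) removes the vortex condition F3 from the criterion of
\cite[Section~6]{FN25} within mutation-abundant classes.

\begin{remark}\label{rem:core}
Let $\CC$ be a connected subgraph of a labeled mutation graph. Suppose that
every edge at a quiver $Q\in\CC$ either belongs to $\CC$ or is labeled by an exit
of $Q$. Then every simple cycle lies in $\CC$. Indeed, a cycle that meets $\CC$
cannot leave it by an exit. If a cycle is disjoint from $\CC$, follow a shortest
path from $\CC$ to it, go around it, and return. This is a reduced closed
sequence starting with an exit.
\end{remark}

\begin{corollary}\label{cor:four}
A mutation $3$-abundant quiver on at most four vertices has at most one simple
cycle in its labeled mutation graph.
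\end{corollary}

\begin{proof}
In an oriented $3$-cycle with weights at least $3$, the inequality
$\rho_v(y,z)\ge\frac12$ forces $v$ to be opposite the unique largest weight. By
Theorem~\ref{thm:criterion}(ii) with $N=2$, the number of non-exits in a quiver
is at most the number of its sources, sinks, and oriented $3$-cycles. For a
tournament on at most four vertices, this number is at most two. If there were
two simple cycles, they would meet or be joined by a path. In either case, some
quiver would have three non-exits.
\end{proof}

\section{Planar quivers and the rotor}\label{sec:rotor}

We now describe the building block of our examples.

\subsection{Planar quivers}

A quiver is \emph{planar} if there are vectors $v_i\in\mathbb R^2$ with
$b_{ij}=\det(v_i,v_j)$, that is, if its exchange matrix has rank at most two.
The term does not refer to planarity of the underlying graph. Mutation at $k$
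preserves planarity. It replaces $v_k$ by $-v_k$, and each other $v_i$ by
$v_i+\max(b_{ik},0)v_k$.

\begin{lemma}\label{lem:planar}
Let $v$ be a vertex of an abundant planar quiver.
\begin{enumerate}
\item We have $\rho_v(y,z)=\rho_v(y,u)+\rho_v(u,z)$ for all $y,u,z\ne v$. In
particular,
\begin{equation}\label{eq:additive}
 \rho_v(y,z)=\rho_v(y,z_0)+\rho_v(y_0,z)-\rho_v(y_0,z_0).
\end{equation}
\item Suppose that $y_0\to\{v,v'\}\to z_0$. Then deleting $v'$ does not change
$\rho_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Pl\"ucker relation. If $v\to v'$, then $\rho_v(v',z_0)>0$, so
$\rho_v(y,v')<\rho_v(y,z_0)$. If $v'\to v$, then $\rho_v(y_0,v')>0$, so
$\rho_v(v',z)<\rho_v(y_0,z)$.
\end{proof}

\subsection{The rotor}

From now on, fix an integer $t\ge10$, and let $s=t^3+t$ and
$\{a,b\}=\{t,t^2\}$. Then
\begin{equation}\label{eq:parameters}
 s=ab+t,\qquad st=a^2+b^2.
\end{equation}

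\begin{definition}
The \emph{rotor} $G(a,b)$ is the quiver on $\{1,2,3,4\}$ with exchange matrix
\[
 \begin{pmatrix}
 0&a&-s&b\\ -a&0&b+sa&-s\\ s&-b-sa&0&a\\ -b&s&-a&0
 \end{pmatrix}.
\]
\end{definition}

The Pfaffian is $a^2-s^2+b(b+sa)=0$, so the rotor is planar. A \emph{turn}
consists of mutating at $1$ and then renumbering $2,3,4,1$ as $1,2,3,4$. It takes
$G(a,b)$ to $G(b,a)$. We call these moving numbers \emph{positions}; the labels
of the vertices do not change. After four turns, every vertex is back in its
original position.

Suppose that a rotor is a full subquiver of $Q$. The \emph{row} of another vertex
$x$ is $(x_1,x_2,x_3,x_4)$, where $x_i$ is the entry of $B(Q)$ from $x$ to the
vertex in position $i$. A turn of $G(a,b)$ changes this row to
\begin{equation}\label{eq:turn}
 \begin{cases}
 (x_2+ax_1,\ x_3,\ x_4+bx_1,\ -x_1),&x_1\ge0,\\
 (x_2,\ x_3+sx_1,\ x_4,\ -x_1),&x_1\le0.
 \end{cases}
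\end{equation}
The row is \emph{planar} if it is a linear combination of the rows of the rotor.
A planar row is determined by $x_1$ and $x_4$.

For real $\alpha,\beta>0$, put $u=s\alpha+a\beta$ and $u'=a\alpha+s\beta$. Define
rows $T_\tau=T_\tau^{a,b}(\alpha,\beta)$, for $\tau$ modulo $8$, by
\begin{equation}\label{eq:table}
\begin{array}{l@{\ }c@{\,}c@{\quad}c@{\quad}c@{\quad}c@{\,}l}
T_0=&(&b\beta,&-u',&u,&-b\alpha&),\\
T_1=&(&-a\alpha-t\beta,&u,&b^2\beta-b\alpha,&-b\beta&),\\
T_2=&(&u,&-b\alpha-au,&-b\beta,&a\alpha+t\beta&),\\
T_3=&(&-b\alpha,&-b\beta,&u'+sb\alpha,&-u&),\\
T_4=&(&-b\beta,&u',&-u,&b\alpha&),\\
T_5=&(&u',&-u-sb\beta,&b\alpha,&b\beta&),\\
T_6=&(&-t\alpha-a\beta,&b\alpha,&b\beta+au',&-u'&),\\
T_7=&(&b\alpha,&b\beta-b^2\alpha,&-u',&t\alpha+a\beta&).
\end{array}
\end{equation}
We regard $T_\tau$ as a row over $G(a,b)$ for even $\tau$, and over $G(b,a)$ for
odd $\tau$.

\begin{lemma}\label{lem:rotor}
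The rows $T_\tau$ are planar, and a turn takes $T_\tau$ to $T_{\tau+1}$. If $x$
and $x'$ have planar rows, then a turn preserves $b_{xx'}-\omega(x,x')$, where
\[
 \omega(x,x')=(x_1x'_4-x_4x'_1)/b_{14}.
\]
Consequently, if every vertex outside the rotor has a row from
\eqref{eq:table}, then eight turns return $Q$ to itself.
\end{lemma}

\begin{proof}
The row $T_0$ is $-\alpha$ times the first row of the rotor, minus $\beta$ times
the fourth. Each step $T_\tau\mapsto T_{\tau+1}$ follows by substitution in
\eqref{eq:turn}, with $a$ and $b$ interchanged there for odd $\tau$, using
\eqref{eq:parameters}. For example, the second entry of $T_2$ is
\[
 b^2\beta-b\alpha-s(a\alpha+t\beta)=-b\alpha-sa\alpha-a^2\beta=-b\alpha-au.
\]
The change in $b_{xx'}$ depends only on the two rows. We may therefore compute it
in the planar model, where $b_{xx'}=\omega(x,x')$ before and after the turn.
\end{proof}

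\begin{lemma}\label{lem:middle}
Let an abundant planar quiver consist of a rotor and vertices with rows of the
form $T^{a,b}_\tau(\alpha,\beta)$. The values of $\tau,\alpha,\beta$ and the
order of $a,b$ may depend on the vertex.
\begin{enumerate}
\item If no row is $T_7$ with $\beta>(b-1)\alpha$, then $\rho_2\le2/t$.
\item If no row is $T_1$ with $\alpha>(b-1)\beta$, then $\rho_3\le2/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:table}, every allowed row satisfies $x_1\le|x_2|$ if $x_2<0$,
and $-x_3\le sx_2$ if $x_2>0$. Since $b_{12}\ge t$ and $b_{23}>st$, we get
$\rho_2(1,x)\le1/t$ in the first case and $\rho_2(x,3)\le1/t$ in the second. Both
$\rho_2(1,3)$ and $\rho_2(4,3)$ lie between $0$ and $1/t$. Now apply
\eqref{eq:additive} with $y_0=1$ and $z_0=3$.

(ii) Reversing all arrows and exchanging the positions $i$ and $5-i$ preserves
the rotor. It takes $T_\tau(\alpha,\beta)$ to $T_{-\tau}(\beta,\alpha)$, so (ii)
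follows from (i).
\end{proof}

\section{Mutation classes with many cycles}\label{sec:cycles}

Throughout this section, $a=t$ and $b=t^2$. The constants implied by $O(\cdot)$
and $\asymp$ depend only on $t$. In both constructions, we exhibit a connected
subgraph $\CC$ of $t$-abundant quivers, and we show that every edge not in $\CC$
at one of these quivers is labeled by a $t$-expanding vertex. None of our quivers
has a source or a sink. Theorem~\ref{thm:criterion} and Remark~\ref{rem:core}
then show that the class is mutation $t$-abundant and that all its simple cycles
lie in $\CC$.

\subsection{Finitely many cycles}

We build $r\ge1$ rotors that share three vertices. The subquiver $\Delta$ of
$G(a,b)$ on $\{1,2,4\}$ is acyclic. Define $3$-periodic sequences by
\[
 (\delta_0,\delta_1,\delta_2)=(1,4,2),\qquad (w_0,w_1,w_2)=(a,b,s).
\]
Let $\Delta^0=\Delta$ and $\Delta^{m+1}=\mu_{\delta_m}(\Delta^m)$ for
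$m\in\mathbb Z$. Then $\Delta^m$ is $3$-periodic in $m$. It has source
$\delta_m$, middle vertex $\delta_{m+1}$, and sink $\delta_{m-1}$. The weight
between $\delta_{j-1}$ and $\delta_j$ is $w_j$.

Apply the same mutations to the whole rotor. At time $m$, the entries from the
vertex $3$ to $\delta_m,\delta_{m+1},\delta_{m-1}$ are
\begin{equation}\label{eq:xi-row}
 \xi_m,\qquad e_m,\qquad -\xi_{m-1},
\end{equation}
where $\xi_{-1}=b+sa$, $\xi_0=s$, $\xi_1=a+sb$, and
\[
 e_m=\xi_{m+1}-w_{m+1}\xi_m=w_{m-1}\xi_{m-1}-\xi_{m-2}.
\]
This follows from the mutation rule as long as the $\xi_m$ are positive. By
induction, each step away from $m=0$ multiplies $\xi_m$ by a factor between $2$
and $2s$. Hence
\begin{equation}\label{eq:e-bounds}
 e_m\ge(w_{m-1}-1)\xi_{m-1}\quad(m\ge2),\qquad
 -e_m\ge(w_{m+1}-1)\xi_m\quad(m\le-1).
\end{equation}

Fix a large integer $\ell$. Let $P^m$ be the planar quiver consisting of
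$\Delta^m$ and vertices $x^{(0)},\ldots,x^{(r-1)}$, where $x^{(i)}$ has the
entries \eqref{eq:xi-row} with $m$ replaced by
\[
 n=m-3\ell i.
\]
Then $P^{m+1}=\mu_{\delta_m}(P^m)$, and the weights among the $x^{(i)}$ do not
depend on $m$. These weights are integers. Indeed, three consecutive mutations
negate the vectors of $\Delta$ and change $v_3$ by an integer combination of
them. So all vectors of $P^0$ lie in the lattice spanned by $v_1,\ldots,v_4$. We
call $x^{(i)}$ \emph{early} at time $m$ if $n\ge2$, and \emph{late} if $n\le-1$.

At time $3\ell i$, the subquiver on $\Delta$ and $x^{(i)}$ is $G(a,b)$. Its first
turn leads to $P^{3\ell i+1}$. A late vertex has row $T^{a,b}_0(\alpha,\beta)$ at
time $3\ell i$, with $b\beta=\xi_n$ and $b\alpha=-e_n$. An early vertex has row
$T_0^{b,a}(\alpha,\beta)$ at time $3\ell i+1$, with $a\beta=e_n$ and
$a\alpha=\xi_{n-1}$. Thus
\begin{equation}\label{eq:arcs}
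 b-1\le\frac\alpha\beta\le b-\frac1{2s}\quad\text{(late)},\qquad
 a-1\le\frac\beta\alpha\le a-\frac1{2s}\quad\text{(early)}.
\end{equation}
By Lemma~\ref{lem:rotor}, eight turns of this rotor form a closed walk
$\Gamma_i$. After $\tau$ turns, the late vertices have rows $T_\tau^{a,b}$ and
the early ones have rows $T_{\tau-1}^{b,a}$.

Let $\CC$ consist of the walks $\Gamma_0,\ldots,\Gamma_{r-1}$, the path from
$P^0$ to $P^{3\ell(r-1)}$, and the edge from $P^m$ to $R^m:=\mu_1(P^m)$ for each
$m\equiv2\pmod3$ on this path.

\begin{proposition}\label{prop:finite}
For large $\ell$, the quiver $P^0$ is mutation $t$-abundant, and its labeled
mutation graph has exactly $r$ simple cycles. They are pairwise disjoint.
\end{proposition}

\begin{proof}
We check the three kinds of quivers in $\CC$. Below, $x$ denotes an early vertex
with index $n$, and $x'$ denotes a late vertex with index $n'$.

\emph{Case 1: $P^m$ with $m\not\equiv0,1\pmod{3\ell}$.}
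Every $x^{(i)}$ is early or late, and its weights to $\Delta$ exceed $s$. All
these vertices point to $\delta_m$ and receive arrows from $\delta_{m-1}$. By
Lemma~\ref{lem:planar}(ii), $\rho_{x^{(i)}}\le s/s^2$.

The mutations at $\delta_m$ and $\delta_{m-1}$ belong to $\CC$. For
$v=\delta_{m+1}$, we have $x\to v\to x'$. By \eqref{eq:e-bounds}, both
$\rho_v(x,\delta_{m-1})$ and $\rho_v(\delta_m,x')$ are positive and at most
$1/(t(t-1))$. Moreover,
\[
 \rho_v(\delta_m,\delta_{m-1})=-\frac{w_m}{w_{m-1}w_{m+1}}.
\]
If $m\not\equiv2\pmod3$, this has absolute value less than $t^{-2}$, and
\eqref{eq:additive} gives $\rho_v<1/t$. If $m\equiv2\pmod3$, then $v=1$, and the
mutation at $v$ belongs to $\CC$. In that case \eqref{eq:additive} gives
\begin{equation}\label{eq:early-late}
 \rho_1(x,x')>s/(ab)=1+t^{-2}.
\end{equation}
Any two of the $x^{(i)}$ are early and late at some such $m$. Hence all weights
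among them exceed $s^2$.

\emph{Case 2: $R^m$.}
Put $e=e_n$ and $e'=-e_{n'}$, so that $e,e'>s$. By \eqref{eq:e-bounds},
\eqref{eq:early-late}, and \eqref{eq:rho}, the quiver $R^m$ has
\begin{gather*}
 b_{12}=a,\qquad b_{41}=b,\qquad b_{24}=s+ab,\qquad b_{x'x}>ee'/t^2,\\
 b_{1x}=e,\qquad b_{x2}>s,\qquad b_{x4}\ge(b-1)e,\\
 b_{x'1}=e',\qquad b_{2x'}\ge(a-1)e',\qquad b_{4x'}>s.
\end{gather*}
For the vertex $2$, we have $0<\rho_2(1,4)<1/t$, $\rho_2(x,4)<0$, and
$\rho_2(1,x')<1/t$. For the vertex $4$, we have $0<\rho_4(2,1)<1/t$,
$\rho_4(x,1)<1/t$, and $\rho_4(2,x')<0$. So $\rho_2,\rho_4<2/t$ by
\eqref{eq:additive}.

To bound $\rho_x$, we delete the other early vertices by
Lemma~\ref{lem:planar}(ii). For $z\in\{2,4\}$, we have $\rho_x(1,z)<1/t$ and
\[
 |\rho_x(x',z)-\rho_x(1,z)|=|\rho_x(x',1)|<t^2/e^2<1/t.
\]
Thus $\rho_x<2/t$. The same argument, with $|\rho_{x'}(1,x)|<t^2/e'^2$, gives
$\rho_{x'}<2/t$.

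\emph{Case 3: a quiver on $\Gamma_i$.}
By \eqref{eq:arcs}, all weights between a vertex $x^{(j)}$, $j\ne i$, and the
rotor are $\asymp h_j$, where $h_j=\alpha+\beta$ tends to infinity with $\ell$.
All late vertices have the same signs on the rotor, so the weights among them do
not change along $\Gamma_i$. The same holds for early vertices.

We claim that an early row and a late row are never proportional, for any
parameters in the closed intervals \eqref{eq:arcs}. By \eqref{eq:table}, the sign
patterns of $T_\tau$ and $T_{\tau-1}$ are never equal, and they are opposite only
for $\tau=2,7$. For these two values, \eqref{eq:table} and \eqref{eq:arcs} show
that $|x_2/x_3|>t$ for a late row and $|x_2/x_3|<t$ for an early row. This proves
the claim. By compactness, the weight between an early $x^{(j)}$ and a late
$x^{(k)}$ is $\asymp h_jh_k$.

To bound $\rho_{x^{(j)}}$, delete the other vertices of the same kind by
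Lemma~\ref{lem:planar}(ii). The weight between two remaining vertices
$x^{(k)},x^{(k')}$ is $O(h_kh_{k'})$ by planarity. Hence
$\rho_{x^{(j)}}=O(h_j^{-2})$.

The mutations at positions $1$ and $4$ belong to $\Gamma_i$.
Lemma~\ref{lem:middle} applies to positions $2$ and $3$, with two possible
exceptions. The first is position $2$ at $\tau=0$, when an early vertex exists.
Then $i>0$, and the mutation leads to $P^{3\ell i-1}$. The second is position $3$
at $\tau=1$, when a late vertex exists. Then $i<r-1$, and the mutation leads to
$P^{3\ell i+2}$. Both edges belong to $\CC$.

\smallskip
Thus the class is mutation $t$-abundant and all simple cycles lie in $\CC$. No
cycle passes through a quiver $R^m$, since it has at most one non-exit.

It remains to check that the other quivers of $\CC$ are distinct. On $\Gamma_i$,
the vertex $x^{(i)}$ is the only $x^{(j)}$ whose weights to $\Delta$ are all at
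most $\xi_1$. In Case~1 there is no such vertex, and the entries of $x^{(0)}$
determine $m$. On $\Gamma_i$, the labeled rotor determines $\tau$ modulo $4$. If
$r\ge2$, the row of any other $x^{(j)}$ distinguishes $\tau$ from $\tau+4$. So
the $\Gamma_i$ are disjoint $8$-cycles, joined in a chain by paths. If $r=1$,
then $\Gamma_0$ goes twice around a $4$-cycle.
\end{proof}

\subsection{Infinitely many cycles}

We now couple two rotors and add one vertex $y$. Four turns of either rotor will
restore both rotors and negate their coupling, while $y$ moves along an infinite
orbit.

For a planar row $x$ over $G(a,b)$, write $[x]=(x_1,-x_4)^T$. Then $x=E[x]$, and
for $\zeta=(\alpha,\beta)^T$ we have $[T_6(\zeta)]=F_6\zeta$ and
$[T_2(\zeta)]=F_2\zeta$, where
\[
 E=\frac1b\begin{pmatrix}b&0\\-s&-a\\a&s\\0&-b\end{pmatrix},\qquad
 F_6=\begin{pmatrix}-t&-a\\a&s\end{pmatrix},\qquad
 F_2=\begin{pmatrix}s&a\\-a&-t\end{pmatrix}.
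\]
Let $m$ be a large multiple of $b^2$. Put
\[
 A=\begin{pmatrix}2m-2m^2&2m^2-1\\1-2m^2&2m+2m^2\end{pmatrix},\qquad
 g=\begin{pmatrix}g_1&g_2\\g_2&g_1\end{pmatrix},
\]
where $g_1=b(2m^2-1)-4m$ and $g_2=2bm^2+2m(t^2+2)$. Then $\det A=1$,
$\operatorname{tr}A=4m$, and multiplication gives
\begin{equation}\label{eq:key}
 F_6A-F_2A^{-1}=a\begin{pmatrix}-g_2&g_1\\-g_1&g_2\end{pmatrix}.
\end{equation}
The symmetric matrix $X=EgE^T$ is integral, because $g\equiv-bI\pmod{b^2}$ and
both $bE$ and $bEE^T$ are integral.

For $n\in\mathbb Z$, let $\zeta_n=(\alpha_n,\beta_n)^T=A^n(m^3,m^3)^T$. If
$\cosh\theta=2m$, then
\[
 \alpha_n+\beta_n=2m^3\cosh n\theta,\qquad
 \beta_n-\alpha_n=2m^3\,\frac{\sinh n\theta}{\sinh\theta}.
\]
Uniformly in $n$, we therefore have $\alpha_n/\beta_n=1+O(1/m)$,
$\alpha_n\ge m^3/2$, and $\alpha_{n\pm1}=O(m\alpha_n)$.

Define a quiver $Q_n$ on two copies of $G(a,b)$ and a vertex $y$. One copy is
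\emph{active} for even $n$, the other is active for odd $n$, and the remaining
copy is \emph{passive}. The block of $B(Q_n)$ from the passive copy to the active
copy is $-X$. The vertex $y$ has row $T_6(\zeta_n)$ over the active copy, and row
$T_2(\zeta_{n-1})$ over the passive copy.

Over the active rotor, the passive vertices $1,3$ have rows of the form $T_4$,
and the passive vertices $2,4$ have rows of the form $T_0$. We call the two
vertices in each of these pairs \emph{twins}. The parameters of a passive vertex
$x$ satisfy $\alpha_x\asymp m^2$ and $\alpha_x/\beta_x=1+O(1/m)$.

\begin{lemma}\label{lem:shift}
Four turns of the active rotor take $Q_n$ to $Q_{n+1}$, and eight turns return
to $Q_n$.
\end{lemma}

\begin{proof}
The second assertion is Lemma~\ref{lem:rotor}. Four turns negate the row of each
passive vertex. So $-X$ becomes $X$, and the passive rotor is restored because
$\omega(-x,-x')=\omega(x,x')$. Since $X$ is symmetric, the block from the old
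active copy to the old passive copy is now $-X$.

The row of $y$ over the active copy becomes $T_2(\zeta_n)$. Since
$F_6+F_2=abI$, Lemma~\ref{lem:rotor} shows that $b_{yx}$ changes, for a passive
vertex $x$, by
\[
 -\omega\bigl(T_6(\zeta_n)+T_2(\zeta_n),\,x\bigr)=a\,(-\beta_n,\alpha_n)\,[x].
\]
The vectors $[x]^T$ are the rows of $-Eg$. Thus the row of $y$ over the passive
copy changes by $aEg(\beta_n,-\alpha_n)^T$. By \eqref{eq:key}, this equals
$E(F_6\zeta_{n+1}-F_2\zeta_{n-1})$. So the new row is $T_6(\zeta_{n+1})$.
\end{proof}

\begin{proposition}\label{prop:infinite}
For large $m$, the quiver $Q_0$ is mutation $t$-abundant, and its labeled
mutation graph has infinitely many pairwise disjoint simple cycles.
\end{proposition}

\begin{proof}
Let $\CC$ be the union of the closed walks of length eight in
Lemma~\ref{lem:shift}. Consider the quiver obtained from $Q_n$ after $\tau$
turns, and put $Y=\alpha_n$. The vertex $y$ has row $T_{\tau+6}$, and the passive
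vertices have rows $T_\tau$ and $T_{\tau+4}$. Up to scaling and errors $O(1/m)$,
these rows are given by $\alpha=\beta=1$. With $L=t^3+2t$, they are
\[
\begin{array}{ll}
T_0=(t^2,\,-L,\,L,\,-t^2),&T_4=(-t^2,\,L,\,-L,\,t^2),\\
T_1=(-2t,\,L,\,t^4-t^2,\,-t^2),&T_5=(L,\,-L-st^2,\,t^2,\,t^2),\\
T_2=(L,\,-t^4-3t^2,\,-t^2,\,2t),\quad&T_6=(-2t,\,t^2,\,t^4+3t^2,\,-L),\\
T_3=(-t^2,\,-t^2,\,L+st^2,\,-L),&T_7=(t^2,\,t^2-t^4,\,-L,\,2t).
\end{array}
\]
A turn changes the weight between two outside vertices only if their first
entries have opposite signs. It then changes it by the product of those entries.
We obtain the following estimates, uniformly in $n$ as $m\to\infty$.
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=3.2em]
\item The weights from the active rotor to passive vertices are $\asymp m^2$.
Those from the active rotor to $y$ are $\asymp Y$.
\item Twins are joined by $s$ arrows. The weight between two other passive
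vertices $x,x'$ is $O(1)$ for $\tau=0,4$. Otherwise it is
$(\kappa+o(1))\alpha_x\alpha_{x'}$, where $\kappa=t^4$ for odd $\tau$ and
$\kappa=t^4+4t^2$ for $\tau=2,6$. In these cases $x$ and its twin lie on the same
side of $x'$.
\item Let $x$ be passive. If the rows of $y$ and $x$ are $T_1$ and $T_7$ in some
order, then $|b_{yx}|=(2t^3+o(1))Y\alpha_x$. If they are $T_3$ and $T_5$, then
$|b_{yx}|=(t^2L+o(1))Y\alpha_x$. In both cases $x$ and its twin lie on the same
side of $y$. Otherwise, the subquiver on $y$, $x$, and the twin of $x$ is as in
$Q_n$ or $Q_{n+1}$. Then $|b_{yx}|\asymp\alpha_{n\pm1}$, so $|b_{yx}|=O(mY)$ and
$Y=O(m|b_{yx}|)$.
\end{enumerate}
For (W3), observe that $b_{yx}$ changes only at the turns $0,1,4,5$ if $x$ starts
with $T_0$, and only at the turns $2,3,6,7$ if $x$ starts with $T_4$. Here turn
$\tau$ leads from time $\tau$ to time $\tau+1$. In particular, all quivers in
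$\CC$ are $t$-abundant.

\emph{Case 1: the vertex $y$.}
Its weights are at least a constant times $m^3$, and all other weights are
$O(m^4)$. So $\rho_y=O(m^{-2})$.

\emph{Case 2: an active vertex $v$.}
The mutations at positions $1$ and $4$ belong to $\CC$. Let $v$ be in position
$2$ or $3$. The active rotor together with one other vertex is planar. So
Lemma~\ref{lem:middle} handles every path through $v$ with an active endpoint.
Twins lie on the same side of $v$.

For the paths between other passive vertices, the ratio tends to $0$ if
$\tau=0,4$. For the remaining $\tau$, the product of the entries of $T_\tau$ and
$T_{\tau+4}$ at $v$ has absolute value at least $t^6-t^4$. By (W2), the ratio is
less than $1/t$. For a path between $y$ and a passive vertex, the ratio is
$O(1/m)$, except in the first two cases of (W3). There the products of the entries
at $v$ have absolute values $(t^4-t^2)L$ and $t^2(L+st^2)$, respectively. Again
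the ratio is less than $1/t$.

\emph{Case 3: a passive vertex $x$.}
If $\tau=0$ or $4$, then the quiver is $Q_n$ or $Q_{n+1}$. The vertex $x$ is then
active on a neighboring closed walk, and Case~2 applies. Assume $\tau\ne0,4$. By
(W1)--(W3), every path through $x$ that avoids its twin $x'$ has ratio $O(1/m)$.
A path with endpoints $x'$ and $z$ has negative ratio if $x$ and $x'$ lie on the
same side of $z$.

This leaves only $z=y$, with the subquiver on $\{x,x',y\}$ as in $Q_n$ or
$Q_{n+1}$. There $y$ has row $T_2$ or $T_6$ over the rotor containing $x$. If the
three vertices form an oriented cycle, then $|b_{xx'}|=s$, and the weights at $y$
are large and in the ratio $(t^4+3t^2):2t$, up to $o(1)$. The ratio of the path
is therefore at most
\[
 \frac{t^4+3t^2}{2ts}+o(1)=\frac{t^2+3}{2t^2+2}+o(1)<\frac23<1-\frac1t.
\]

\smallskip
Theorem~\ref{thm:criterion}(i) now shows that $Q_0$ is mutation $t$-abundant.
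Since $\alpha_n\to\infty$, infinitely many of the $Q_n$ are distinct. Each lies
on a reduced closed walk of length eight, which contains a simple cycle. The
labeled mutation graph is locally finite, so infinitely many of these cycles are
pairwise disjoint.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $N\ge2$ and $r\in\{0,1,2,\ldots,\infty\}$. There is a mutation $N$-abundant
quiver whose labeled mutation graph has exactly $r$ simple cycles. It has $r+3$
vertices if $r$ is finite, and nine vertices if $r=\infty$.
\end{theorem}

\begin{proof}
Take $t\ge\max(N,10)$. For $r=0$, let $Q$ be the oriented $3$-cycle with all
weights $t$. Each vertex has $\rho_v=1/t$, so Theorem~\ref{thm:criterion} and
Remark~\ref{rem:core} apply with $\CC=\{Q\}$. The other cases are
Propositions~\ref{prop:finite} and~\ref{prop:infinite}.
\end{proof}

The \emph{label-preserving cluster modular group} of $Q$ consists of the
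mutation sequences that return to $Q$ as a labeled quiver, modulo those that fix
the seed. It has finite index in the cluster modular group.

\begin{corollary}\label{cor:groups}
For every $N\ge2$, the label-preserving cluster modular groups of mutation
$N$-abundant quivers with at least two vertices are exactly the countable free
groups. In particular, for arbitrarily large $N$, the cluster modular group of
such a quiver can contain a nonabelian free group on five vertices, and can fail
to be finitely generated on nine.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:tree}, no nonempty reduced sequence fixes a seed. So the
label-preserving group is the fundamental group of the labeled mutation graph,
and is free of countable rank. For the quivers of Theorem~\ref{thm:main}, this
rank is $r$, by the disjointness of the cycles in Propositions~\ref{prop:finite}
and~\ref{prop:infinite}. Finally, a subgroup of finite index in a finitely
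generated group is finitely generated.
\end{proof}

\begin{remark}
Two questions remain open. For $N\ge3$, the least number of vertices that allows
infinitely many cycles lies between five and nine, and we do not know its value.
Also, all our examples have singular exchange matrices. We do not know whether a
mutation-abundant quiver with an invertible exchange matrix can have two simple
cycles.
\end{remark}

\end{document}
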